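\documentclass[letterpaper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\E}{E}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\biggabs}[1]{\bigg\lvert#1\bigg\rvert}
\newcommand{\e}{\epsilon}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Random binary sequences]{A short proof of Schmidt's theorem on the peak sidelobe level of random binary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M(A_n)$ be the largest magnitude of an aperiodic autocorrelation, at a nonzero shift, of a uniformly random element $A_n$ of $\{-1,+1\}^n$. Schmidt showed that $M(A_n)/\sqrt{n\log n}$ tends to $\sqrt{2}$, both in probability and in expectation. A short and self-contained proof of this theorem is given. It applies the second moment method to a sum of truncated likelihood ratios and needs neither a normal approximation nor a concentration theorem. The dependence between two shifts is controlled by a crude count of the cycles in a graph of maximum degree at most four.
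\end{abstract}

\maketitle


\section{Introduction}

Let $A=(a_0,a_1,\dots,a_{n-1})$ be a binary sequence of length $n>1$, so that every $a_j$ is $-1$ or $+1$. Its \emph{aperiodic autocorrelations} and its \emph{peak sidelobe level} are
\[
C_u(A)=\sum_{j=0}^{n-u-1}a_ja_{j+u}\qquad\text{and}\qquad M(A)=\max_{0<u<n}\,\abs{C_u(A)}.
\]
Sequences for which $M(A)$ is small are sought after in radar and in communications, and the growth rate of the least possible value of $M(A)$ is a long-standing problem; see~\cite{Schmidt2016} for a survey.
\par
Our subject is the typical value. Throughout, $A_n$ denotes a uniformly distributed element of $\{-1,+1\}^n$. The study of $M(A_n)$ goes back to Moon and Moser~\cite{Moon1968}. It follows from the work of Mercer~\cite{Mercer2006} (upper bound) and of Alon, Litsyn, and Shpunt~\cite{Alon2010} (lower bound) that, for each $\e>0$, the ratio $M(A_n)/\sqrt{n\log n}$ lies between $1-\e$ and $\sqrt{2}+\e$ with probability tending to~$1$. Schmidt~\cite{Schmidt2014} closed the gap, confirming a conjecture made in~\cite{Alon2010}.
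\begin{theorem}[Schmidt~\cite{Schmidt2014}]
\label{thm:main}
As $n\to\infty$, we have
\[
\frac{M(A_n)}{\sqrt{n\log n}}\to\sqrt{2}\quad\text{in probability}
\qquad\text{and}\qquad
\frac{\E\big[M(A_n)\big]}{\sqrt{n\log n}}\to\sqrt{2}.
\]
\end{theorem}
\par
The difficulty lies in the lower bound. The proof in~\cite{Schmidt2014} estimates the tail of one autocorrelation by Cram\'er's theorem, and the joint tail of two autocorrelations by a delicate enumeration of the terms in a mixed moment whose order grows like $\log n$. Together these show that $M(A_n)\ge\sqrt{2n\log n}$ has probability at least of order $(\log n)^{-3/2}$, and McDiarmid's inequality then completes the argument. The same scheme was later used for higher-order correlation measures~\cite{Schmidt2017} and for periodic autocorrelations~\cite{Rodier2024}. The lower bound can also be extracted from a much more general theorem of Xiao and Wu~\cite[Thm.~1]{Xiao2011}, which gives a Gumbel limit law for the sample autocovariances of a stationary process at lags up to $n^\eta$, where $\eta<1$.
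\par
We shall prove Theorem~\ref{thm:main} from first principles. For a small $\theta>0$ and $0<u<n$, we attach to $A_n=(a_0,a_1,\dots,a_{n-1})$ the random variable
\begin{equation}
L_u=\prod_{j=0}^{n-u-1}(1+\theta a_ja_{j+u}).   \label{eqn:def_L}
\end{equation}
This is the density of a probability measure under which $C_u(A_n)$ is typically close to $(n-u)\theta$. The large values that we are looking for thus become typical values, and Chebyshev's inequality replaces Cram\'er's theorem. For $u\ne v$, the single expectation $\E[L_uL_v]$ replaces the mixed moments, and a few lines show that it is at most $\exp(128n\theta^3)$. For our choice of $\theta$ this tends to~$1$. Hence the second moment method gives the lower bound with probability tending to $1$ at once, and McDiarmid's inequality is not needed either.
\par
The tools themselves are not new. We borrow the range of shifts $u\le n/\log n$ from~\cite{Schmidt2014} and the independence statement in Lemma~\ref{lem:independence} from~\cite{Mercer2006}. Our upper bound is the usual Chernoff-type estimate, as in~\cite{Mercer2006}. Salem and Zygmund~\cite{Salem1954} bounded maxima from below through second moments of exponentials, and the truncation of likelihood ratios is a standard device in hypothesis testing (see Ingster~\cite{Ingster1997}, for example). Our evaluation of $\E[L_uL_v]$ is van der Waerden's high-temperature expansion of the Ising model~\cite{Waerden1941}, whose comparison with a product over cycles is familiar from statistical mechanics (see~\cite{Aizenman1987}, for example). Closest in technique is the work of Cao, Neykov, and Liu~\cite{Cao2018}, who use this expansion to bound second moments of likelihood ratios in detection problems for Ising models. What appears to be new is that these tools, taken together, give Theorem~\ref{thm:main} with so little effort.


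\section{Preliminary Results}

This section provides the two estimates needed for the second moment method: Proposition~\ref{pro:one} for a single shift and Proposition~\ref{pro:two} for a pair of shifts. We write $\lambda_n=\sqrt{2n\log n}$, abbreviate $C_u(A_n)$ to $C_u$, and denote the indicator of an event $B$ by $\one_B$.

\subsection{~}

We first describe the measure with density~\eqref{eqn:def_L}.
\begin{lemma}
\label{lem:independence}
Let $0<u<n$ and $0<\theta<1$. The $n-u$ products $a_ja_{j+u}$ are mutually independent and uniformly distributed on $\{-1,+1\}$. Moreover,
\[
{\Pr}_u[B]=\E[L_u\one_B]
\]
defines a probability measure under which these products are mutually independent, each with mean $\theta$.
\end{lemma}
\begin{proof}
A sequence can be recovered from its first $u$ entries and the products $a_ja_{j+u}$. Therefore
\[
(a_0,\dots,a_{n-1})\mapsto(a_0,\dots,a_{u-1},\,a_0a_u,\dots,a_{n-u-1}a_{n-1})
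\]
permutes $\{-1,+1\}^n$, which gives the first claim. Consequently, for all signs $b_0,\dots,b_{n-u-1}$,
\[
{\Pr}_u\big[a_ja_{j+u}=b_j\text{ for all $j$}\big]=\prod_{j=0}^{n-u-1}\frac{1+\theta b_j}{2},
\]
which gives the second.
\end{proof}
\par
Next we show that restricting $L_u$ to a suitable range of values of $C_u$ hardly changes its mean, but keeps it well below $n$.
\begin{proposition}
\label{pro:one}
Fix $\e$ with $0<\e<1/2$ and take $\theta=(1-\e)\lambda_n/n$. Let $B_u$ be the event
\[
(1-2\e)\lambda_n\le C_u\le\lambda_n
\]
and put $Y_u=L_u\one_{B_u}$. If $n$ is sufficiently large, then, for all integers $u$ with $1\le u\le n/\log n$,
\[
\E[Y_u]\ge 1-\frac{2}{\e^2\log n}\qquad\text{and}\qquad 0\le Y_u\le 3n^{1-\e^2}.
\]
\end{proposition}
\begin{proof}
For large $n$ we have $\theta<1$ and $u\theta\le\lambda_n/\log n\le\e\lambda_n/2$. Since $B_u$ is the event $\abs{C_u-n\theta}\le\e\lambda_n$, it occurs whenever $\abs{C_u-(n-u)\theta}\le\e\lambda_n/2$. By Lemma~\ref{lem:independence}, under ${\Pr}_u$ the variable $C_u$ has mean $(n-u)\theta$ and variance at most $n$. Chebyshev's inequality therefore gives
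\[
\E[Y_u]={\Pr}_u[B_u]\ge 1-\frac{4n}{\e^2\lambda_n^2}=1-\frac{2}{\e^2\log n}.
\]
\par
For the second bound, apply $\log(1+x)\le x-x^2/2+x^3/3$, valid for $x>-1$, to each factor of $L_u$. On $B_u$ we obtain
\begin{align*}
\log L_u&\le\theta\lambda_n-\tfrac{1}{2}n\theta^2+\tfrac{1}{2}u\theta^2+\tfrac{1}{3}n\theta^3\\
&\le 2(1-\e)\log n-(1-\e)^2\log n+1+\tfrac{1}{3}n\theta^3\\
&=(1-\e^2)\log n+1+\tfrac{1}{3}n\theta^3.
\end{align*}
This suffices, because $e<3$ and
\begin{equation}
n\theta^3\le\frac{(2\log n)^{3/2}}{\sqrt{n}}\to0\quad\text{as $n\to\infty$}.   \label{eqn:cube}
\end{equation}
\end{proof}

\subsection{~}

The following bound is all that we need to know about the dependence between different shifts.
\begin{proposition}
\label{pro:two}
For $0<u<v<n$ and $0<\theta\le1/8$,
\[
\E[L_uL_v]\le\exp(128n\theta^3).
\]
\end{proposition}
\begin{proof}
Let $G$ be the simple graph on $\{0,1,\dots,n-1\}$ in which $i$ and $j$ are adjacent if $\abs{i-j}\in\{u,v\}$. Since $u\ne v$, the product $L_uL_v$ has exactly one factor $1+\theta a_ia_j$ for each edge $\{i,j\}$ of $G$. Multiplying out gives one term for each set $F$ of edges. This term has expectation $\theta^{\abs{F}}$ if every vertex has even degree in $F$, in which case we call $F$ \emph{even}, and has expectation zero otherwise.
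\par
A nonempty even set contains a cycle, and removing that cycle leaves an even set. Thus every even set is the union of a set of edge-disjoint cycles, and so its term occurs in the expansion of the product below, where $K$ ranges over the cycles of $G$, regarded as sets of edges. Different even sets correspond to different sets of cycles, whence
\[
\E[L_uL_v]=\sum_{\text{$F$ even}}\theta^{\abs{F}}\le\prod_K\big(1+\theta^{\abs{K}}\big)\le\exp\bigg(\sum_K\theta^{\abs{K}}\bigg).
\]
Every cycle has length at least $3$. As all degrees in $G$ are at most $4$, there are at most $4^kn$ cycles of length $k$. Hence
\[
\sum_K\theta^{\abs{K}}\le n\sum_{k\ge3}(4\theta)^k=\frac{64n\theta^3}{1-4\theta}\le128n\theta^3.\qedhere
\]
\end{proof}


\section{Proof of Main Theorem}

We begin with the lower bound.
\begin{proposition}
\label{pro:lower}
For each fixed $\e$ with $0<\e<1/2$,
\[
\Pr\big[M(A_n)\ge(1-2\e)\lambda_n\big]\to1\quad\text{as $n\to\infty$}.
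\]
\end{proposition}
\begin{proof}
Take $\theta$ and $Y_u$ as in Proposition~\ref{pro:one}, let $n$ be large, and put
\[
N=\Big\lfloor\frac{n}{\log n}\Big\rfloor\qquad\text{and}\qquad Z=\frac{1}{N}\sum_{u=1}^NY_u.
\]
Proposition~\ref{pro:one} gives $\E[Z]\ge1-o(1)$. Since $0\le Y_u\le L_u$ and $\E[L_u]=1$, it also gives $\E[Y_u^2]\le3n^{1-\e^2}$. For $u\ne v$ we use $Y_uY_v\le L_uL_v$ and Proposition~\ref{pro:two}. In view of~\eqref{eqn:cube}, we obtain
\[
\E[Z^2]\le\frac{3n^{1-\e^2}}{N}+\exp(128n\theta^3)=1+o(1).
\]
The Cauchy--Schwarz inequality now yields
\[
\Pr[Z>0]\ge\frac{(\E[Z])^2}{\E[Z^2]}\ge1-o(1).
\]
If $Z>0$, then one of the events $B_u$ occurs, and so $M(A_n)\ge(1-2\e)\lambda_n$.
\end{proof}
\par
It remains to combine this with the easy upper bound.
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $X_n=M(A_n)/\lambda_n$ and $x^+=\max(x,0)$, and put $t=\lambda_n/n$, so that $t\lambda_n=nt^2=2\log n$. For $0<u<n$, Lemma~\ref{lem:independence} gives
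\[
\E\big[e^{\pm tC_u}\big]=(\cosh t)^{n-u}\le e^{nt^2/2}=n.
\]
Summing over $u$ and both signs shows that $\E[e^{tM(A_n)}]\le2n^2$, or equivalently $\E[e^{t\lambda_n(X_n-1)}]\le2$. Since $x^+\le e^x$, it follows that
\[
\E\big[(X_n-1)^+\big]\le\frac{2}{t\lambda_n}=\frac{1}{\log n}.
\]
On the other hand, $X_n\ge0$, so that for $0<\e<1/2$ Proposition~\ref{pro:lower} gives
\[
\E\big[(1-X_n)^+\big]\le2\e+\Pr[X_n<1-2\e]=2\e+o(1).
\]
As $\e$ is arbitrary, these two bounds show that
\[
\E\big[\abs{X_n-1}\big]\to0\quad\text{as $n\to\infty$}.
\]
Hence $\E[X_n]\to1$ and, by Markov's inequality, $X_n\to1$ in probability. These are the two assertions of the theorem.
\end{proof}


\end{document}
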